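\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Holomorphic isometries into Grassmannians]{Flexibility of holomorphic isometries from flag manifolds into Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{holomorphic isometry, Grassmannian, flag manifold, Hermitian vector bundle, sums of squares}
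\subjclass[2020]{53C42, 32M15, 32L05, 14J60, 14P05}

\begin{abstract}
We address the question of which holomorphic vector bundles and Hermitian metrics are induced by holomorphic isometric embeddings of a flag manifold into Grassmannians. We show that, once the rank exceeds a bound depending only on the source, every bundle occurs up to a twist, and every metric is approximated up to a conformal factor. This applies to all compact Hermitian symmetric spaces, including those of higher rank. We also classify the isometries of $\PP^n$, $n\ge2$, of degree two, the first degree in which Calabi rigidity fails.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Calabi \cite{Ca53}, a holomorphic immersion into a complex projective space is determined by its induced metric up to a unitary transformation. In particular, holomorphic isometries from flag manifolds into projective spaces are equivariant, and they were listed by Nakagawa--Takagi \cite{NT76} and Takeuchi \cite{Ta78}. It is conjectured that they account for all compact K\"ahler--Einstein submanifolds of projective spaces, see \cite{LC26} for the case of surfaces. In the noncompact setting, holomorphic isometries from an irreducible bounded symmetric domain of rank at least two into any bounded symmetric domain are totally geodesic, see Clozel--Ullmo \cite{CU03} and Mok \cite{M12}.

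For maps into Grassmannians, the congruence problem was taken up by Griffiths \cite{Gr74}, and Green \cite{G78} proved metric rigidity under a nondegeneracy assumption. Chi--Zheng \cite{CZ89} found a one-parameter family of incongruent holomorphic spheres of constant curvature in $\Gr(2,4)$. The classification of such spheres has since been pursued by Li--Yu \cite{LY99}, Delisle--Hussin--Zakrzewski \cite{DHZ13} and many others. Moduli of isometries into quadrics were described by Macia--Nagatomo--Takahashi \cite{MNT17} and, for sources of higher dimension, by Nagatomo \cite{N22}. Composed with the spinor embedding of the quadric, these also give non-equivariant isometries into certain Grassmannians.

For sources of dimension at least two, the extent of this non-rigidity does not seem to have been determined. A holomorphic map $f\colon M\to\Gr(r,N)$ has two basic invariants: the pullback $f^*\cU$ of the tautological bundle and the Hermitian metric induced on it. The problem is to decide what restrictions are put on them by requiring $f$ to be an isometry. Bergman kernel methods, see Wang \cite{W05}, approximate any Hermitian bundle, but only by maps that are approximately isometric. The theorem of Catlin--D'Angelo \cite{CD99} is exact, but it starts from an algebraic metric on the bundle and does not provide one with prescribed determinant.

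We solve this problem for all sufficiently large $r$ by showing that, up to a twist and approximation, there are no restrictions. The isometry condition is met by constructing positive unimodular Hermitian forms over a ring of regular functions. We obtain them from an analogue of Zarhin's trick \cite{Z74}, in which Mah\'e's bound for sums of squares \cite{Ma86,Ma90} replaces the four square theorem and keeps the rank under control.

Let $M=G/P$ be a flag manifold, with $G$ complex semisimple and simply connected, and let $K\subset G$ be a maximal compact subgroup. Fix a very ample line bundle $L$ with a $K$-invariant metric $h_L$. We call a Hermitian metric on a bundle $E$ \emph{normalized} if the metric it induces on $\det E$ is $K$-invariant. Every metric is conformal to a normalized one. We prove:

\begin{theorem}\label{main}
There is an integer $r_0=r_0(M)$ with the following property. Let $E$ be any holomorphic vector bundle of rank $r\ge r_0$ on $M$, and let $h$ be any normalized smooth Hermitian metric on $E$. Then there are holomorphic embeddings $f_j\colon M\to\Gr(r,N_j)$ such that
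\begin{enumerate}
\item[i)] the K\"ahler metric induced by each $f_j$ is $K$-invariant;
\item[ii)] $f_j^*\cU$ is holomorphically isometric to $(E\otimes L^{-k_j},\,h_j\otimes h_L^{-k_j})$ for some integers $k_j$ and metrics $h_j$ that converge to $h$ in $C^\infty$.
\end{enumerate}
If $E$ is homogeneous, for instance trivial, the same holds for every $r\ge2$.
\end{theorem}

When $M$ is an irreducible Hermitian symmetric space, i) says that $f_j$ is an isometry up to a constant factor. Any bundle reaches rank $r_0$ after adding a trivial summand. Hence classifying these isometries would involve classifying all holomorphic vector bundles on $M$. Our $r_0$ is very large, and we do not know whether the conclusion holds for all bundles of smaller rank.

In the lowest nontrivial degree a complete list can be given. Let $V=\C^{n+1}$ have coordinates $z_0,\dots,z_n$. A holomorphic map from a connected open subset of $\PP^n$ into a Grassmannian is an \emph{isometry of degree $d$} if it pulls the Pl\"ucker metric back to $d$ times the Fubini--Study metric. Examples are the Veronese maps $\nu_d(z)=\C z^d\subset S^dV$. From isometries $f,f'$ we form the direct sum $f\oplus f'$ and the map $f^\perp$ sending $z$ to the annihilator of $f(z)$. Two isometries are \emph{equivalent} if, after adding constant maps to them as direct summands, they differ by unitary transformations of the source and the target. In degree one the image is a linear subspace of the Grassmannian, and only $\nu_1$ and $\nu_1^\perp$ occur.

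\begin{theorem}\label{two}
Let $n\ge2$. Every isometry of degree two from an open subset of $\PP^n$ into a Grassmannian is equivalent to one of the following:
\begin{enumerate}
\item[i)] $\nu_2$, $\nu_2^\perp$, $\nu_1\oplus\nu_1$ or $\nu_1^\perp\oplus\nu_1^\perp$;
\item[ii)] the map
$$\phi_t(z)=\{(\lambda D_tz,v)\in V\oplus V^*:\ \lambda\in\C,\ v(D_{-t}z)=\lambda t z_0^2\},$$
where $-1\le t\le1$ and $D_t=\diag(\sqrt{1+t},1,\dots,1)$;
\item[iii)] for $n=3$, the map $\psi_\tau$, $0\le\tau\le\infty$, of Example~\ref{spinor}.
\end{enumerate}
The maps $\phi_t$ are pairwise inequivalent, and for $t\ne0$ they are not equivariant under any transitive group of isometries of $\PP^n$.
\end{theorem}

\section{Preliminaries and examples}\label{prelim}

Hermitian products are linear in the first argument. The Pl\"ucker metric has K\"ahler form $i\partial\bar\partial\log|e_1\wedge\dots\wedge e_r|^2$, where $e_1,\dots,e_r$ is a local holomorphic frame of $\cU$. Thus the metric induced by $f$ depends only on the metric of $\det f^*\cU$.

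Let $f$ be an isometry of degree $d$ on an open subset of $\PP^n$. By \cite{Ca53}, its composition with the Pl\"ucker embedding is congruent to $\nu_d$. Hence $f$ extends to $\PP^n$ and $\det f^*\cU=\cO(-d)$. In terms of a Pl\"ucker vector $F(z)$ of $f(z)$, homogeneous of degree $d$, the isometry condition reads
\begin{equation}\label{plucker}
|F(z)|^2=c|z|^{2d},\qquad c>0.
\end{equation}

We polarize such identities by replacing $\bar z$ with an independent variable $\zeta$, and write
$$\rho=\sum z_i\zeta_i,\qquad p^*(z,\zeta)=\overline{p(\bar\zeta,\bar z)}.$$
For matrices, $*$ includes transposition. Recall that two families of vectors with the same mutual Hermitian products differ by a linear isometry of their spans.

\begin{example}\label{family}
Let $W_0,W_1$ be Hermitian spaces, let $s\colon V\to W_1$ and $\ell\colon V\to W_0^*$ be linear, and let $Q$ be a quadratic form on $V$. Consider
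\begin{equation}\label{hyperplane}
f(z)=\{(\lambda s(z),v)\in W_1\oplus W_0:\ \ell(z)v=\lambda Q(z)\}.
\end{equation}
If $e$ is a unit vector in $\det W_0$, a Pl\"ucker vector is $s(z)\wedge\iota_{\ell(z)}e+Q(z)e$. Its squared norm is
\begin{equation}\label{norm}
|s(z)|^2|\ell(z)|^2+|Q(z)|^2.
\end{equation}
For $\phi_t$ this equals
$$(|z|^2+t|z_0|^2)(|z|^2-t|z_0|^2)+t^2|z_0|^4=|z|^4,$$
so $\phi_t$ is an isometry of degree two. Note that $\phi_0=\nu_1\oplus\nu_1^\perp$.
\end{example}

\begin{example}\label{spinor}
Let $n=3$. The wedge product is a quadratic form on $\Lambda^2V$, whose isotropic vectors are the decomposable ones. Fix a basis $\epsilon_1,\dots,\epsilon_6$ that is orthonormal both for this form and for the Hermitian product. The Pl\"ucker vectors $F(z)=\sum_{|I|=3}F_I(z)\epsilon_I$ of the isotropic $3$-planes $z\wedge V$ span one eigenspace of the Hodge star. Hence $|F_I|=|F_{I^c}|$, and choosing one $I$ from each complementary pair gives ten linearly independent quadrics $F_I$. By $SU(4)$-invariance, $F$ satisfies \eqref{plucker} with $d=2$. Put $B_\tau=\diag(1,1,1,1,1,\sqrt\tau)$ and
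$$\psi_\tau(z)=B_\tau(z\wedge V),\quad 0\le\tau<\infty,\qquad \psi_\infty(z)=(z\wedge V)\cap\epsilon_6^\perp.$$
The Pl\"ucker vectors have squared norms $\frac12(1+\tau)|F|^2$ and $\frac12|F|^2$, so these maps are isometries of degree two.
\end{example}

\section{Determination of the isometries of degree two}

Let $n\ge2$, let $f\colon\PP^n\to\Gr(r,N)$ be an isometry of degree two, and put $S=f^*\cU$. Then $S^*$ is globally generated with $c_1=2$. Such bundles were classified by Sierra--Ugaglia \cite{SU09}, see also \cite{ACM18}. In dual form, their result says that one of the following holds:
\begin{enumerate}
\item[(a)] $S$ is the sum of a trivial bundle and $\cO(-2)$ or $\cO(-1)^2$;
\item[(b)] $S$ is the kernel of a surjection $\cO^{r+1}\to\cO(2)$ or $\cO^{r+2}\to\cO(1)^2$;
\item[(c)] $S$ is the kernel of a surjection $\cO(-1)\oplus\cO^r\to\cO(1)$;
\item[(d)] $n=3$, and $S^*$ is the sum of a trivial bundle and either $\Omega^1(2)$ or the quotient of $\Omega^1(2)$ by a nowhere vanishing section.
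\end{enumerate}
A trivial summand of $S$ is a constant subspace of $\C^N$. Passing to its orthogonal complement, we may omit the trivial summands in (a) and (d).

We shall use two properties of $\rho$. First, a nonzero multiple of $\rho$ has rank $n+1\ge3$ as a bilinear form in $(z,\zeta)$. Second, the bigraded ring $R=\C[z,\zeta]/(\rho)$ is factorial by the Klein--Nagata theorem, because $\rho$ has rank at least five as a quadratic form.

\subsection{Determination of $f$ in cases (a) and (b)}
If $S=\cO(-2)$, then \eqref{plucker} shows that $f$ is equivalent to $\nu_2$.

Let $S=\cO(-1)^2$, with a frame $s_1(z),s_2(z)$ linear in $z$. Its polarized Gram matrix $\Gamma$ has entries of bidegree $(1,1)$ and satisfies $\Gamma^*=\Gamma$. After scaling, $\det\Gamma=\rho^2$. We claim that $\Gamma=0$ in $R$.

Suppose not. Since $\det\Gamma=0$ in the factorial ring $R$, we can write $\Gamma=g\,uv^t$ there, with $g\ne0$ and with $u,v$ bihomogeneous columns, each having coprime entries. As $\Gamma^*=\Gamma$, we may take $v^t=u^*$ and $g^*=g$. Comparing bidegrees, either $u$ is constant, or $g$ is constant and $u$ is linear in $z$ alone or in $\zeta$ alone. In the polynomial ring we then have
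$$\Gamma=\rho\,C+g\,uu^*$$
with $C$ a constant Hermitian matrix. Taking determinants gives
\begin{equation}\label{adj}
g\,u^*\adj(C)\,u=(1-\det C)\rho.
\end{equation}
If $u$ is constant, the left-hand side is a multiple of $g$, which is not divisible by $\rho$. If $u$ is linear, the left-hand side has rank at most two. In both cases $\det C=1$. Then $C$ is definite, so the left-hand side of \eqref{adj} does not vanish identically for $\zeta=\bar z$, whereas the right-hand side does. This proves the claim.

Thus $\Gamma=\rho\,C$ with $C$ positive definite. A constant change of frame makes $C$ the identity, and $f$ is equivalent to $\nu_1\oplus\nu_1$.

In case (b), since $H^1(\cO(-1))=H^1(\cO(-2))=0$, the inclusion $S\to\cO^N$ extends to a linear map from $W_0=\C^{r+1}$, respectively $W_0=\C^{r+2}$, to $\C^N$. One quadric, or two linear forms, always have a zero on $\PP^n$. Hence every vector of $W_0$ lies in some fibre $S_z$, and the extension is injective. We may therefore regard $f$ as a map into the Grassmannian of $W_0$. Then $f^\perp$ falls under case (a), so $f$ is equivalent to $\nu_2^\perp$ or $\nu_1^\perp\oplus\nu_1^\perp$.

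\subsection{Determination of $f$ in case (c)}
As before, the inclusion of $S$ extends to a map $\cO(-1)\oplus\cO^r\to\cO^N$, which is injective on $W_0=\C^r$. After an automorphism of $\cO(-1)\oplus\cO^r$, the image of the first summand is orthogonal to $W_0$. Thus $f$ has the form \eqref{hyperplane}. Up to equivalence it is determined by $Q$ and the semipositive Hermitian forms $H_1=|s|^2$ and $H_2=|\ell|^2$. Multiplying $(\ell,Q)$ by a constant, we obtain from \eqref{plucker} and \eqref{norm}
\begin{equation}\label{HH}
H_1H_2+QQ^*=\rho^2.
\end{equation}
We are still free to replace $(s,\ell)$ by $(\kappa s,\kappa^{-1}\ell)$, and to multiply $(\ell,Q)$ by a constant of modulus one.

If $Q=0$, then $H_1$ and $H_2$ are multiples of $\rho$, and $f$ is equivalent to $\phi_0$. Let $Q\ne0$. Then $H_1H_2=-QQ^*\ne0$ in $R$. Each prime factor of the right-hand side depends only on $z$ or only on $\zeta$. Hence
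$$H_i=\alpha_i\rho+l_i(z)m_i(\zeta),\qquad i=1,2,$$
with nonzero linear forms $l_i,m_i$, and $Q$ is proportional to $l_1l_2$. As $H_i^*=H_i$, the form $(\alpha_i-\bar\alpha_i)\rho$ has rank at most two. So $\alpha_i$ is real and $l_im_i=c_il_il_i^*$ with $c_i$ real and nonzero.

The polynomial $c_1c_2l_1l_1^*l_2l_2^*+QQ^*$ is a constant multiple of $QQ^*$. By \eqref{HH} it is divisible by $\rho$, so it vanishes. What remains of \eqref{HH} is
$$(\alpha_1\alpha_2-1)\rho+\alpha_1c_2\,l_2l_2^*+\alpha_2c_1\,l_1l_1^*=0.$$
Comparing ranks once more, we get $\alpha_1\alpha_2=1$. Since $H_i$ is semipositive on $\ker l_i$, both $\alpha_i$ are positive, and we can choose $\kappa$ so that $\alpha_1=\alpha_2=1$. Then $c_2l_2l_2^*=-c_1l_1l_1^*$. After a unitary change of coordinates and a change of phase,
$$H_1=|z|^2+t|z_0|^2,\qquad H_2=|z|^2-t|z_0|^2,\qquad Q=tz_0^2.$$
Semipositivity gives $|t|\le1$, and $f$ is equivalent to $\phi_t$.

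\subsection{Determination of $f$ in case (d)}
Let first $S^*=\Omega^1(2)$. Then $S_z\cong z\wedge V$ and $H^0(S^*)=\Lambda^2V^*$, so $f(z)=B(z\wedge V)$ for a linear map $B\colon\Lambda^2V\to\C^N$. The kernel of $B$ contains no nonzero isotropic vector, hence is zero or a non-isotropic line. Apply the Autonne--Takagi factorization on its orthogonal complement with respect to the quadratic form. We get a basis, orthonormal for the quadratic form, in which
$$|Bx|^2=\sum g_i|x_i|^2,\qquad g_i\ge0,$$
with at most one $g_i$ equal to zero. The map $SL(4,\C)\to SO(6,\C)$ is onto. So after a linear change of $z$ we may take this basis to be $\epsilon_1,\dots,\epsilon_6$, at the cost of replacing $|z|^2$ by another positive Hermitian form $H$. With $g_I=\prod_{i\in I}g_i$, equation \eqref{plucker} becomes
\begin{equation}\label{gI}
\sum_{\{I,I^c\}}(g_I+g_{I^c})|F_I|^2=H^2.
\end{equation}

The left-hand side is invariant under the preimage in $SU(4)$ of the diagonal subgroup of $SO(6,\R)$. This group fixes only the scalars in $\operatorname{End}V=\C\oplus\Lambda^2\C^6$. Hence $H$ is a multiple of $|z|^2$. By linear independence of the ten quadrics, all coefficients in \eqref{gI} are equal. Therefore
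$$(g_i-g_j)(g_kg_l-g_pg_q)=0\quad\text{whenever }\{i,j,k,l,p,q\}=\{1,\dots,6\}.$$
It follows that if two of the $g_i$ differ, then the other four are equal. If, say, $g_1\ne g_2$ and $g_1\ne g_3$, applying this to both pairs gives $g_2=\dots=g_6$. So five of the $g_i$ are always equal, and $f$ is equivalent to some $\psi_\tau$ with $\tau<\infty$.

In the remaining case, $S_z\cong(z\wedge V)\cap W$ for a hyperplane $W\subset\Lambda^2V$ on which the quadratic form is nondegenerate, and $H^0(S^*)=W^*$. The same normalization, with $W=\epsilon_6^\perp$, gives
$$\sum_{i<j\le5}g_ig_j|F_{ij6}|^2=H^2.$$
As above, the products $g_ig_j$ are equal and nonzero. Hence $g_1=\dots=g_5$, and $f$ is equivalent to $\psi_\infty$.

\subsection{Recovering the parameter $t$}
The dimension of $f(z)\cap f(w)^\perp$, with the Hermitian orthogonal complement, is preserved by equivalence. For $f=\phi_t$, a vector $(\lambda D_tz,v)$ is orthogonal to $f(w)$ exactly when, for some $\mu\in\C$,
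$$v=\mu\langle\,\cdot\,,D_{-t}w\rangle,\qquad\lambda\langle D_tz,D_tw\rangle+\mu t\bar w_0^2=0.$$
So this dimension is the corank of
$$\begin{pmatrix}\langle z,w\rangle+tz_0\bar w_0&t\bar w_0^2\\-tz_0^2&\langle z,w\rangle-tz_0\bar w_0\end{pmatrix}.$$
For $t=0$ the corank is two whenever $\langle z,w\rangle=0$. For $t\neq0$ it is two exactly when $z_0=w_0=\langle z,w\rangle=0$. Thus for $t\ne0$ the hyperplane $z_0=0$ is determined by $\phi_t$, and the symmetries of $\phi_t$ are not transitive.

Let $e_0,\dots,e_n$ be the standard basis of $V$. The group $U(n)$ acts by symmetries of $\phi_t$, transitively on the tangent directions of the hyperplane, so it suffices to work at $z=e_1$ with the tangent direction $e_2$. The space $\phi_t(e_1)$ has the orthonormal basis $e_1$ and $e_i^*$, $i\ne1$. The derivatives $T_0,T_2\colon\phi_t(e_1)\to\phi_t(e_1)^\perp$ in the normal direction $e_0$ and in the direction $e_2$ are given by
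\begin{align*}
T_0e_1&=\sqrt{1+t}\,e_0,&T_0e_0^*&=-\sqrt{1-t}\,e_1^*,\\
T_2e_1&=e_2,&T_2e_2^*&=-e_1^*,
\end{align*}
and vanish on the other basis vectors. Hence $\tr(T_0^*T_0T_2^*T_2)=1+t$, which determines $t$. This completes the proof of Theorem~\ref{two}.

\section{Regular metrics}

We now turn to Theorem~\ref{main}, and let $n=\dim M$. Embed $M$ by $L$ into the projective space of an irreducible representation of $G$ with a $K$-invariant Hermitian product. This product defines a section $\rho(x,y)=\langle x,y\rangle$ of $L\boxtimes\overline L$ on $M\times\overline M$. We may assume that its restriction to the diagonal is the metric $h_L^{-1}$ on $L^{-1}$. Put
$$X=\{(x,y)\in M\times\overline M:\rho(x,y)\ne0\},\qquad A=\cO(X).$$
Then $X$ is a smooth affine variety of dimension $2n$. The exchange of factors is a real structure on $X$, whose real locus is the diagonal $M$. We regard $A$ as an algebra of functions on $M$, closed under conjugation. It contains the functions $x_i\bar x_j/|x|^2$, which embed $M$ into a Euclidean space. So $A$ is dense in $C^\infty(M)$.

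Let $\theta$ be the antiholomorphic involution of $G$ fixing $K$. The group $G$ acts holomorphically on $X$ by $g(x,y)=(gx,\theta(g)y)$. If $x_0$ is the highest weight line, the set $\{x:\rho(x,x_0)\ne0\}$ is the big Bruhat cell $\theta(P)x_0$. Hence
\begin{equation}\label{GH}
X=G/H,\qquad H=P\cap\theta(P),
\end{equation}
where the Levi subgroup $H$ is the complexification of $K\cap P$. Invertible regular functions on a connected semisimple group are constant, so the units of $A$ are constant.

By a \emph{module} we mean a finitely generated projective $A$-module, that is, an algebraic vector bundle on $X$. Let $p\colon X\to M$ be the first projection. A holomorphic bundle $E$ on $M$ is algebraic and gives the module
$$A(E)=\Gamma(X,p^*E),$$
whose elements restrict to smooth sections of $E$ on the diagonal. For a module $\cE$ we denote by $\cE^\#$ the module of conjugate-linear maps $\cE\to A$, and we identify $\cE^{\#\#}$ with $\cE$.

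\begin{definition}
A regular metric on $\cE$ is a Hermitian form $h\colon\cE\times\cE\to A$ that is positive definite at every point of $M$. It is unimodular if the map $\cE\to\cE^\#$, $u\mapsto h(u,\cdot)$, also denoted by $h$, is an isomorphism.
\end{definition}

Every module is a summand of a free one and so has a regular metric. Unimodularity is much stronger, since it asks for nondegeneracy at all complex points of $X$.

\begin{lemma}\label{homog}
For every representation $U$ of $H$, the module $\cE_U$ of sections of $G\times_HU$ has a $K$-invariant unimodular metric. This applies in particular to $A(E)$ when $E$ is homogeneous.
\end{lemma}

\begin{proof}
Choose a $(K\cap P)$-invariant Hermitian product on $U$. The identity $\langle ba,\theta(b)a'\rangle=\langle a,a'\rangle$ is holomorphic in $b\in H$ and holds on $K\cap P$, so it holds on $H$. Viewing sections as equivariant maps $G\to U$, put
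$$h(u,v)(g)=\langle u(g),v(\theta(g))\rangle.$$
This is a regular function on $G/H$. The form $h$ is nondegenerate at every point and positive definite for $g\in K$. Finally, the pullback of $G\times_PU$ to $X$ is $G\times_HU$.
\end{proof}

\begin{lemma}\label{det}
A unimodular metric on $A(E)$ restricts to a normalized metric on $E$.
\end{lemma}

\begin{proof}
Its determinant is a unimodular metric on $A(\det E)$. Line bundles on $M$ are homogeneous, so Lemma~\ref{homog} gives another one that is $K$-invariant. The ratio of the two is a unit of $A$, hence a constant.
\end{proof}

\section{Construction of unimodular metrics}

For a module $\cE$, write $\langle\cE\rangle=[\cE]-\rk\cE\in K_0(A)$. Let $\Lambda\subset K_0(A)$ be the subgroup generated by the classes $\langle\cE_U\rangle$.

\subsection{Metrics after stabilization}
The group $K_0(M)$ is finitely generated, and it is generated by homogeneous bundles because $G$ is simply connected, see \cite{P94}. Every representation of $H$ extends to $P$, and the functor $E\mapsto A(E)$ is exact. So $\Lambda$ is the image of the rank zero part of $K_0(M)$. In particular, $\Lambda$ is finitely generated and contains $\langle A(E)\rangle$ for every holomorphic bundle $E$.

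\begin{lemma}\label{stable}
Every element of $\Lambda$ equals $\langle\cF\rangle$ for a module $\cF$ with a unimodular metric. If $\langle\cE\rangle\in\Lambda$, then $\langle\cE^\#\rangle=\langle\cE\rangle$.
\end{lemma}

\begin{proof}
As $H$ is reductive, for every representation $U$ of $H$ there is $U'$ such that $U\oplus U'$ extends to $G$. Then $\cE_U\oplus\cE_{U'}$ is free, so $-\langle\cE_U\rangle=\langle\cE_{U'}\rangle$. Thus every element of $\Lambda$ has the form $\langle\cE_U\rangle$, and Lemma~\ref{homog} gives the first assertion. The operation $\#$ induces an involution of $K_0(A)$. It fixes $\Lambda$ pointwise since $\cE_U^\#\cong\cE_U$.
\end{proof}

The rank of $\cF$ in this lemma depends on the class. The next step removes this dependence.

\subsection{A doubling construction}
We use the following theorem of Mah\'e \cite{Ma86,Ma90}: \emph{for every $d$ there is an integer $s(d)$ such that $-1$ is a sum of $s(d)$ squares in every finitely generated $\R$-algebra of dimension at most $d$ without real points.}

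Put $s=s(2n)$ and $m=2^s$. Fix Hermitian $m\times m$ matrices $\gamma_1,\dots,\gamma_s$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$.

\begin{lemma}\label{double}
For every module $\cE$, the module $\cE^m\oplus(\cE^\#)^m$ has a unimodular metric.
\end{lemma}

\begin{proof}
Choose a regular metric $h\colon\cE\to\cE^\#$. This map is injective, and the support of its cokernel does not meet $M$. Let $b_1,\dots,b_l$ generate the annihilator of the cokernel and put $g=\sum b_i\bar b_i$. Then $g>0$ on $M$, and $gh^{-1}$ is a homomorphism $\cE^\#\to\cE$.

Let $A_\R\subset A$ be the algebra of real-valued functions. Its real points are the points of $M$, so $A_\R/(g)$ has none. By Mah\'e's theorem there are $a_1,\dots,a_s,c\in A_\R$ with
$$1+a_1^2+\dots+a_s^2=cg.$$
The Hermitian matrix $\alpha=\sum a_i\gamma_i$ satisfies $1+\alpha^2=cg$. It acts on $\cE^m$ and on $(\cE^\#)^m$, and it commutes with $h$ applied componentwise. Put $\cF=\cE^m\oplus(\cE^\#)^m$ and consider
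$$\widetilde h=\begin{pmatrix}h&\alpha\\ \alpha&c\,gh^{-1}\end{pmatrix}\colon\ \cF\longrightarrow\cF^\#=(\cE^\#)^m\oplus\cE^m.$$
This is a Hermitian form with values in $A$. At points of $M$ it is given by
$$\widetilde h\big((u,v),(u,v)\big)=|u+\alpha h^{-1}v|_h^2+|h^{-1}v|_h^2,$$
so it is positive definite there. Since $cg-\alpha^2=1$, it has the inverse
$$\begin{pmatrix}c\,gh^{-1}&-\alpha\\-\alpha&h\end{pmatrix},$$
which is again defined over $A$.
\end{proof}

\subsection{Bounding the rank}
Since $A$ is a Noetherian domain of dimension $2n$, the theorems of Serre and Bass apply, see \cite{B64}. The first says that a module of rank greater than $2n$ has a free summand of rank one. The second says that two modules of rank greater than $2n$ with the same class in $K_0(A)$ are isomorphic.

\begin{proposition}\label{exist}
There is an integer $r_0=r_0(M)$ such that $A(E)$ has a unimodular metric for every holomorphic bundle $E$ of rank at least $r_0$.
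\end{proposition}

\begin{proof}
The group $\Lambda/2m\Lambda$ is finite. By Lemma~\ref{stable}, its elements are represented by modules $\cF_1,\dots,\cF_q$ with unimodular metrics. Put
$$r_0=4mn+\max_i\rk\cF_i.$$
Let $E$ have rank $r\ge r_0$, and write
$$\langle A(E)\rangle=2my+\langle\cF_i\rangle,\qquad y\in\Lambda.$$
By Serre's theorem, $y=\langle\cE\rangle$ for a module $\cE$ of rank $2n$. By Lemma~\ref{stable} we also have $y=\langle\cE^\#\rangle$. Hence
$$\cE^m\oplus(\cE^\#)^m\oplus\cF_i\oplus A^{\,r-4mn-\rk\cF_i}$$
has the same class as $A(E)$. It has a unimodular metric by Lemma~\ref{double}. As $r>2n$, it is isomorphic to $A(E)$ by Bass's theorem.
\end{proof}

\section{Approximation by unimodular metrics}

We move a given unimodular metric by products of unipotent automorphisms. This is the device used in the factorization of matrix functions into elementary matrices, compare \cite{V88}.

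\begin{proposition}\label{dense}
Let $E$ have rank at least two, and suppose that $A(E)$ has a unimodular metric $h_0$. Then every normalized smooth metric $h$ on $E$ is a $C^\infty$ limit of unimodular metrics.
\end{proposition}

\begin{proof}
By Lemma~\ref{det}, we may multiply $h_0$ by a constant so that $\det h_0=\det h$. Then
$$h=h_0(e^\xi\,\cdot\,,e^\xi\,\cdot\,)$$
for a smooth trace-free endomorphism $\xi$ of $E$.

For $u\in A(E)$ and $\beta\in A(\Lambda^2E^*)$, the endomorphism $v\mapsto\beta(u,v)u$ of $A(E)$ has square zero. As $X$ is affine, the values of $u$ and $\beta$ at a point $x\in M$ can be prescribed. So these endomorphisms give all nilpotent endomorphisms of rank one of $E_x$, which span $\mathfrak{sl}(E_x)$. By compactness, finitely many of them, $T_1,\dots,T_l$, span $\mathfrak{sl}(E_x)$ at every $x\in M$.

The fibre-preserving map
$$M\times\C^l\to SL(E),\qquad(x,t)\mapsto(1+t_1T_1(x))\cdots(1+t_lT_l(x))$$
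is then a submersion along $t=0$. Restrict it to a smooth subbundle of $M\times\C^l$ complementary to the kernel of its derivative in $t$. We obtain a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of the identity section. Hence, for a large integer $q$,
$$e^{\xi/q}=(1+t_1T_1)\cdots(1+t_lT_l)$$
with smooth functions $t_i$ on $M$. Choose $t_{ij}\in A$ converging to $t_i$ in $C^\infty$ as $j\to\infty$, and put
$$\sigma_j=\big((1+t_{1j}T_1)\cdots(1+t_{lj}T_l)\big)^q.$$
Each factor $1+t_{ij}T_i$ has the inverse $1-t_{ij}T_i$, so $\sigma_j$ is an automorphism of $A(E)$. The metrics $h_j=h_0(\sigma_j\,\cdot\,,\sigma_j\,\cdot\,)$ are therefore unimodular, and they converge to $h$.
\end{proof}

\section{Isometric embeddings of flag manifolds}

A Hermitian metric on a holomorphic bundle $F$ over $M$ is called \emph{globalizable} if it is the restriction to the diagonal of a holomorphic section of $F^*\boxtimes\overline{F^*}$ on $M\times\overline M$. We need the following case of the theorem of Catlin--D'Angelo \cite{CD99}: \emph{if $F$ has a globalizable metric, and $L^{-1}$ has the metric induced by a projective embedding, then for all large $k$ the bundle $F\otimes L^{-k}$ is holomorphically isometric to $f^*\cU$ for some holomorphic embedding $f$ of $M$ into a Grassmannian.}

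\begin{proof}[Proof of Theorem~\ref{main}]
The module $A(E)$ has a unimodular metric, by Proposition~\ref{exist} if $r\ge r_0$ and by Lemma~\ref{homog} if $E$ is homogeneous. Proposition~\ref{dense} gives unimodular metrics $h_j$ converging to $h$.

Each $h_j$ is an algebraic section of $E^*\boxtimes\overline{E^*}$ over $X$. For large $l$, the section $\rho^lh_j$ extends holomorphically to $M\times\overline M$. So the metric $h_j\otimes h_L^{-l}$ on $E\otimes L^{-l}$ is globalizable, and the theorem of Catlin--D'Angelo yields an embedding $f_j$ satisfying ii). The metric of $\det f_j^*\cU$ is $\det h_j\otimes h_L^{-rk_j}$, which is $K$-invariant by Lemma~\ref{det}. Hence so is the K\"ahler metric induced by $f_j$, which proves i).
\end{proof}

\end{document}
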